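\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{TheoremX}{Theorem}
\renewcommand{\theTheoremX}{\Alph{TheoremX}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cSS}{\mathcal{SS}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}

\title{Stable solutions of convex Hamilton--Jacobi--Bellman equations\\ with inhomogeneous discount}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $F(x,u,Du,D^2u)=c$ on a closed manifold, where $F$ is continuous, convex, degenerate elliptic and Lipschitz in $u$, and the Cauchy problem obeys the comparison principle. No monotonicity in $u$, smoothness or coercivity is assumed. We prove that an asymptotically stable solution exists if and only if $c$ exceeds the critical value $c_0$ and subsolutions are bounded above. We identify the basin of this solution and its exact exponential rate, and we characterize $c=c_0$ by measures of zero average discount. This extends the theorems of Jin, Yan and Zhao on $\lambda(x)u+h(x,Du)=c$ with $h$ Tonelli. We then ask whether convergence survives at $c=c_0$. For coercive, strictly convex first order equations it does, provided some solution is Lyapunov stable. In general it does not: a real-analytic Tonelli equation on $\T^3$ has an open set of initial data with bounded, non-convergent orbits.
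\end{abstract}

\section{Introduction}

Throughout, $M$ is a closed connected Riemannian manifold. The function $F(x,u,p,X)$ is continuous in $x\in M$, $u\in\R$, $p\in T^*_xM$ and the symmetric bilinear form $X$ on $T_xM$. Writing $F[\psi]=F(x,\psi,D\psi,D^2\psi)$, we study the viscosity solutions of
\begin{equation}\label{S}\tag{S$_c$}
F[u]=c\quad\text{on }M
\end{equation}
and of
\begin{equation}\label{E}\tag{E$_c$}
\partial_tU+F[U]=c\quad\text{on }M\times(0,\infty),\qquad U(\cdot,0)=\varphi\in C(M).
\end{equation}
Our standing assumptions are the following.
\begin{enumerate}
\item[(F1)] (Convexity and ellipticity) $F$ is convex in $(u,p,X)$ and nonincreasing in $X$.
\item[(F2)] (Bounded discount) $F$ is $\Lambda$-Lipschitz in $u$ for some $\Lambda>0$.
\item[(F3)] (Comparison) For all $c$ and $\tau$, a bounded upper semicontinuous subsolution of $\partial_tU+F[U]=c$ on $M\times[0,\tau)$ stays below a bounded lower semicontinuous supersolution if it does so at $t=0$.
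\end{enumerate}
We call $F$ \textbf{first order} if it does not depend on $X$. The role of (F3) is to make \eqref{E} well posed. It holds for all continuous coercive first order operators and for the usual degenerate Bellman operators; see Appendix \ref{app}. The model case is
\begin{equation}\label{model}
F=-\tr(A_0(x)X)+\lambda(x)u+h(x,p),\qquad A_0\ge0,\quad h\text{ convex in }p,
\end{equation}
where the \textbf{discount factor} $\lambda$ may change sign. We put $\lambda_+=\max_M\lambda$ and write $\|\cdot\|$ for the sup-norm.

\subsection{Related work}

The closest work is that of Jin, Yan and Zhao \cite{JYZ}. They treat \eqref{model} with $A_0=0$, $\lambda$ smooth, $\lambda_+>0$ and $h$ a smooth Tonelli Hamiltonian. They prove that an asymptotically stable solution exists exactly when $c>c_0$, and they find its basin. They show that its rate $R(c)$ is the least average of $\lambda$ over its Mather measures, and that $R(c)\to\lambda_+$ as $c\to\infty$. They also show that an ergodic Mather measure of zero average forces $c=c_0$, while the converse fails. Their proofs use the contact Hamiltonian flow.

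That paper builds on \cite{JYZ1}, on the stability criteria of Ruan, Wang and Yan \cite{RWY}, and on Ni and Wang \cite{NW}. The latter allow continuous $h$, and for $c>c_0$ they prove attraction to the maximal solution when $h$ is strictly convex and superlinear. Ni and Yan \cite{NY} give sufficient conditions for stability and instability for continuous Hamiltonians $G(x,p)+W(x,u)$. They leave non-separated Hamiltonians and second order equations for future work. Bertucci, Lasry and Lions \cite{BLL} study a viscous equation with sign-changing discount and $h=|p|^2/2$.

For first order equations with strict convexity in $p$, large-time convergence is known when $F$ is independent of $u$ \cite{Fa,BS,DS} or nondecreasing in $u$ \cite{SWY}. Time-periodic solutions exist when $F$ is strictly decreasing in $u$ \cite{WYZ}, but there no open set of data has bounded orbits.

Several ideas below are borrowed. Geometric convergence of increasing concave maps goes back to Krasnosel'skii \cite{Kr} and Du \cite{Du}; for a finite-dimensional stability theory see \cite{AGL}. Fleming and Vermes \cite{FV} represented value functions as suprema of smooth subsolutions. Our rate formulas are modelled on those for principal eigenvalues \cite{DV,Ar,BCPR}, and our measures come from convex duality as in \cite{IMT}. The logarithmic test function in Section \ref{sec4} is taken from \cite{JYZ}, and the perturbation $u\mapsto u+\zeta$ there from \cite{NY}. Section \ref{sec:conv} adapts the scaling arguments of \cite{BS,DS}.

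\subsection{Preliminary definitions and observations}

As in \cite{JYZ}, the \textbf{critical value} and the set of smooth strict subsolutions are
\[
c_0=\inf_{\psi\in C^\infty(M)}\max_MF[\psi]\in[-\infty,\infty),\qquad
\cSS^c=\{\psi\in C^\infty(M):F[\psi]<c\text{ on }M\}.
\]
The first observation replaces the Lagrangian representation formula.

\begin{proposition}\label{p1}
Problem \eqref{E} has a unique continuous solution $T_t\varphi=T^c_t\varphi$. Moreover:
\begin{enumerate}[(1)]
\item $T_t$ is order preserving and concave, and $se^{-\Lambda t}\le T_t(\varphi+s)-T_t\varphi\le se^{\Lambda t}$ for constants $s\ge0$.
\item For all $\tau,\eps>0$ there is a smooth $W$ on $M\times[0,\tau]$ with
\[
\partial_tW+F[W]<c,\qquad T_t\varphi-\eps<W(\cdot,t)<T_t\varphi .
\]
\item Every solution $u$ of \eqref{S} is a uniform limit of functions $u_k\in\cSS^{c+1/k}$. In particular, if a solution exists, then $c\ge c_0$.
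\end{enumerate}
\end{proposition}

Solutions of \eqref{S} are the fixed points of the semigroup $T_t$. \textbf{Lyapunov} and \textbf{asymptotic stability} refer to this semigroup on $(C(M),\|\cdot\|)$. We denote by $\cU^c$ the interior in $C(M)$ of the set of $\varphi$ with $\sup_{t\ge0}\|T_t\varphi\|<\infty$.

The second observation concerns the general form of the condition $\lambda_+>0$:
\begin{enumerate}
\item[(F$_+$)] For each $c$, the functions in $\cSS^c$ have a common upper bound.
\end{enumerate}

\begin{proposition}\label{p2}
\begin{enumerate}[(1)]
\item If $\cSS^c$ is bounded above for one $c>c_0$, then {\rm(F$_+$)} holds.
\item In \eqref{model}, let $h$ be superlinear, or let $A_0=0$ and $h$ be coercive. Then {\rm(F$_+$)} holds if and only if $\lambda_+>0$. If $h$ is superlinear and $\lambda_+>0$, then
\[
\limsup_{c\to\infty}\ c^{-1}\sup_{\psi\in\cSS^c}\max_M\psi\le 1/\lambda_+ .
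\]
\end{enumerate}
\end{proposition}

To define measures, let $E$ be the bundle of points $(x,\ell,\xi,A)$ with $\ell\in\R$, $\xi\in T_xM$ and $A\in\mathrm{Sym}^2T_xM$. On $E$ set
\[
\cL\phi=\ell\phi+D\phi\cdot\xi-\tr(AD^2\phi),\qquad
L=\sup_{u,p,X}\{\ell u+p\cdot\xi-\tr(AX)-F(x,u,p,X)\}.
\]
Since $F$ is finite and continuous, $L$ is lower semicontinuous and uniformly superlinear in $(\ell,\xi,A)$, with values in $(-\infty,\infty]$. By convexity,
\begin{equation}\label{fenchel}
F[\phi](x)=\max_{E_x}(\cL\phi-L).
\end{equation}
On $\{L<\infty\}$ we have $|\ell|\le\Lambda$. On that set, $A=0$ if $F$ is first order, and $\ell=\lambda(x)$ in the model \eqref{model}. Let $\mathcal P$ be the set of probability measures on $E$ with $\int L\,d\mu<\infty$. We call $\bar\ell(\mu)=\int\ell\,d\mu$ the \textbf{average discount} of $\mu$.

\begin{definition}
Let $u$ solve \eqref{S}. A measure $\mu\in\mathcal P$ is an \textbf{eigenmeasure} of $u$, written $\mu\in\mathfrak E_u$, if
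\[
\int\cL\phi\,d\mu=\bar\ell(\mu)\int\phi\,d\mu\quad\forall\phi\in C^\infty(M),\qquad
\int(L+c)\,d\mu=\bar\ell(\mu)\int u\,d\mu .
\]
For first order $F$, it is a \textbf{Mather measure} of $u$, written $\mu\in\mathfrak M_u$, if it is \emph{closed}, meaning $\int D\phi\cdot\xi\,d\mu=0$ for all $\phi\in C^\infty(M)$, and $\int(L+c-\ell u)\,d\mu=0$. Finally, we set
\[
\rho(u)=\sup_{\psi\in C^\infty(M),\ \psi<u}\ \min_M\frac{c-F[\psi]}{u-\psi}.
\]
\end{definition}

In the Tonelli case, the Legendre transform sends the invariant measures of \cite{JYZ} to Mather measures in this sense.

\subsection{The main results}

\begin{TheoremX}\label{A}
Equation \eqref{S} has an asymptotically stable solution if and only if $c>c_0$ and {\rm(F$_+$)} holds. This solution is $u^c=\sup\{\psi:\psi\in\cSS^c\}$, and no other solution is Lyapunov stable.
\end{TheoremX}

\begin{remark}
Convexity cannot be dropped, even for $F=\lambda(x)u+h(p)$ on the circle. Let $\lambda\ge0$ vanish exactly on a proper closed arc $I$ with interior. Let $h$ be smooth and superlinear, with $h=0$ on $[-1,1]$ and $h(2)<0$. The proof of Proposition \ref{p2}(2) gives (F$_+$). A very negative $\psi$ with $\psi'=2$ near $I$ shows that $c_0<0$. Every smooth $u$ supported in $I$ with $|u'|\le1$ solves (S$_0$). But $T_t$ is nonexpansive, so an asymptotically stable solution $u$ would be the only solution. Indeed, for any solution $\tilde u$ and small $s>0$,
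\[
\|\tilde u-u\|=\lim_{t\to\infty}\|T_t\tilde u-T_t(u+s(\tilde u-u))\|\le(1-s)\|\tilde u-u\| .
\]
\end{remark}

Next we describe the basin $\cB^c=\{\varphi\in C(M):\|T_t\varphi-u^c\|\to0\}$.

\begin{TheoremX}\label{B}
Assume {\rm(F$_+$)} and $c>c_0$.
\begin{enumerate}
\item[(B1)] $\cB^c=\cU^c$, and this set is convex. If $\varphi\notin\overline{\cB^c}$, then $\min_MT_t\varphi\to-\infty$.
\item[(B2)] If $F$ is first order, then $\cB^c=\{\varphi:\varphi>v^c\}$, where $v^c(x)=\inf_{\psi\in\cSS^c}\psi(x)\in[-\infty,\infty)$.
\end{enumerate}
\end{TheoremX}

If $F$ is nondecreasing in $u$, then $v^c\equiv-\infty$. So (B2) covers both cases of \cite[Theorem B]{JYZ}.

\begin{remark}
Statement (B2) fails for second order equations. Take $F=-u''+|u|$ and $c=1$ on $\R/2\pi\mathbb Z$. Then $u^c=1$, and $\cB^c$ contains all $\varphi>-1$. While $U\le0$, the function $w=U+1$ solves $\partial_tw=w''+w$. Solving this equation up to $t=\ln2$ shows that both data $-\frac34\pm\frac12\cos2x$ lie in $\cB^c$. Their minimum has mean below $-1$, and comparison with the same linear equation shows that it does not lie in $\cB^c$.
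\end{remark}

The lowest convergence rate is $R(c)=\inf_{\varphi\in\cB^c}\big(-\limsup_{t\to\infty}t^{-1}\ln\|T_t\varphi-u^c\|\big)$.

\begin{TheoremX}\label{C}
Assume {\rm(F$_+$)} and $c>c_0$.
\begin{enumerate}
\item[(C1)] $R(c)=\rho(u^c)>0$. For $\varphi\in\cB^c$ and $r<R(c)$ we have $\|T_t\varphi-u^c\|=O(e^{-rt})$. For $\varphi<u^c$ we have
\[
\|T_t\varphi-u^c\|\ge e^{-R(c)t}\min_M(u^c-\varphi)\qquad\text{for all }t\ge0 .
\]
\item[(C2)] $R(c)=\min_{\mu\in\mathfrak E_{u^c}}\bar\ell(\mu)$. If $F$ is first order, then also $R(c)=\min_{\mu\in\mathfrak M_{u^c}}\bar\ell(\mu)$.
\item[(C3)] In the model \eqref{model} with $h$ superlinear, $R(c)\to\lambda_+$ as $c\to\infty$.
\end{enumerate}
\end{TheoremX}

\begin{remark}
With diffusion, eigenmeasures cannot be replaced by invariant measures. For $F=-\Delta u+\lambda(x)u$ with $\lambda>0$ smooth, $R(c)$ is the principal eigenvalue. It is smaller than the mean of $\lambda$ unless $\lambda$ is constant. This example with constant $\lambda$ also shows that the lower bound in (C1) can be an equality.

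The upper bound in (C1) can fail for $r=R(c)$. On the circle take $F=\frac12p^2+(1-\cos x)p+(2+\sin x)u$ and $c=0$. Then $u^c=0$. The only Mather measure sits at $x=0$, so $R(c)=2$. Comparing with the linear transport equation along $x(t)=\pi+2\arctan t$ gives $\|T_t(-1)\|\ge(1+t^2)e^{-2t}$.
\end{remark}

The last two theorems concern the critical value. The first turns the one-sided criterion of \cite[Theorem D]{JYZ} into an equivalence, by giving up ergodicity.

\begin{TheoremX}\label{D}
Suppose that \eqref{S} has a solution $u$.
\begin{enumerate}
\item[(D1)] $c=c_0$ if and only if $u$ has an eigenmeasure of zero average discount.
\item[(D2)] If $F$ is first order and {\rm(F$_+$)} holds, then $c=c_0$ if and only if every solution has a Mather measure of zero average discount.
\end{enumerate}
\end{TheoremX}

Under (F$_+$), every orbit in $\cU^c$ converges when $c>c_0$. Fathi's theorem \cite{Fa} suggests that, with strict convexity in $p$, this extends to $c=c_0$. The extension is false in general, and true under one further condition.

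\begin{TheoremX}\label{Ethm}
\begin{enumerate}
\item[(E1)] Let $F$ be first order, coercive and strictly convex in $p$. If {\rm(S$_{c_0}$)} has a Lyapunov stable solution, then $T_t^{c_0}\varphi$ converges uniformly to a solution for every $\varphi\in\cU^{c_0}$.
\item[(E2)] On $\T^3$ there is a real-analytic $F=\lambda(x)u+\frac12|p|^2+b(x)\cdot p$ with $\lambda_+>0$ and $c_0=0$ such that $\cU^{0}$ contains a nonempty open set of data whose orbits do not converge.
\end{enumerate}
\end{TheoremX}

If $F$ is nondecreasing in $u$, every solution is Lyapunov stable, so (E1) contains Fathi's theorem. We do not know whether (E2) can occur in dimension one or two. We also do not describe the orbits on the boundary of $\cU^c$.

\subsection{Organization}
Section \ref{sec2} proves Propositions \ref{p1} and \ref{p2}. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec3}, Theorem \ref{C} in Section \ref{sec4}, and Theorems \ref{D} and \ref{Ethm} in Section \ref{sec5}. Appendix \ref{app} lists the standard facts that we use.

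\section{Proof of the preliminary observations}\label{sec2}

\subsection{Proof of Proposition \ref{p1}}

Let $\kappa_\eps$ be smooth, even and convex, with $\kappa_\eps(s)=|s|$ for $|s|\ge\eps$. For smooth $W_1,W_2$, the \emph{regularized maximum} is
\[
W=\tfrac12(W_1+W_2)+\kappa_\eps\big(\tfrac12(W_1-W_2)\big).
\]
It satisfies $0\le W-\max(W_1,W_2)\le\eps$, with $W=\max(W_1,W_2)$ where $|W_1-W_2|\ge2\eps$. Put $\theta=(1+\kappa_\eps')/2\in[0,1]$. The first derivatives of $W$ are the convex combinations of those of $W_1,W_2$ with weights $\theta,1-\theta$. The Hessian of $W$ is at least the corresponding combination, and $|W-\theta W_1-(1-\theta)W_2|\le\eps$. Hence (F1) and (F2) give
\begin{equation}\label{regmax}
\partial_tW+F[W]\le\max_{i=1,2}(\partial_tW_i+F[W_i])+\Lambda\eps .
\end{equation}
If $F$ is first order, the Hessian plays no role. Then \eqref{regmax} also holds for the \emph{regularized minimum}, defined with $-\kappa_\eps$ in place of $\kappa_\eps$.

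Fix $\tau>0$. Let $\mathcal W$ be the set of smooth $W$ on $M\times[0,\tau]$ with $\partial_tW+F[W]<c$ and $W(\cdot,0)<\varphi$. Put $V=\sup\mathcal W$. For smooth $\chi$ and large $K$, the functions $\chi\mp K(e^{\Lambda t}-1)$ are a strict subsolution and a supersolution, respectively. By (F3), $V$ is therefore bounded, and both $V$ and its upper semicontinuous envelope $V^*$ equal $\varphi$ at $t=0$. The function $V$ is lower semicontinuous, and $V^*$ is a subsolution by \cite[Lemma 4.2]{CIL}. By \eqref{regmax} and compactness, we have the following property.
\begin{enumerate}
\item[($*$)] If $g$ is continuous and $g<V$ on a compact set, then some $W\in\mathcal W$ exceeds $g$ on that set.
\end{enumerate}

We claim that $V$ is a supersolution. Otherwise some smooth $\phi$ touches $V$ strictly from below at an interior point $z_0$, with $\partial_t\phi+F[\phi]<c$ there. Choose a small closed ball $Q$ around $z_0$ and $\delta>0$ such that $\phi+\delta$ is a strict subsolution on $Q$ and $\phi+\delta<V$ on $\partial Q$. By ($*$), some $W\in\mathcal W$ exceeds $\phi+\delta$ on $\partial Q$. On $Q$, replace $W$ by its regularized maximum with $\phi+\delta$. For small $\eps$ the result belongs to $\mathcal W$ and exceeds $V$ at $z_0$. This contradiction proves the claim.

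Now (F3) gives $V^*\le V$ for $t<\tau$, so $V$ is a continuous solution there. Uniqueness and order preservation follow from (F3), and $\tau$ is arbitrary. For $s\ge0$, the function $V+se^{-\Lambda t}$ is a subsolution and $V+se^{\Lambda t}$ is a supersolution. This gives the inequalities in (1). Statement (2) follows from ($*$), used with $\tau+1$ in place of $\tau$. Convex combinations of smooth subsolutions are subsolutions, so (2) implies that $T_t$ is concave.

For (3), apply (2) with $\varphi=u$, $\tau=1$ and $\eps=1/k$, and set $u_k=\int_0^1W\,dt$. Jensen's inequality gives $F[u_k]<c-W(\cdot,1)+W(\cdot,0)<c+1/k$. \qed

\medskip
Two more consequences of (F2) and (F3) will be used. If $W$ is smooth and $\partial_tW+F[W]\le c+\eps$ with $\eps\ge0$, then
\begin{equation}\label{error}
W(\cdot,t)\le T_t(W(\cdot,0))+\eps(e^{\Lambda t}-1)/\Lambda .
\end{equation}
If $\psi\in\cSS^c$, then $\psi+\eps(1-e^{-\Lambda t})$ is a subsolution for small $\eps>0$. Hence there is $\eta>0$ such that
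\begin{equation}\label{gain}
t\mapsto T_t\psi\text{ is nondecreasing},\qquad T_t\psi\ge\psi+\eta\quad\text{for }t\ge1 .
\end{equation}

\subsection{Proof of Proposition \ref{p2}}

(1) Let $\cSS^c$ be bounded above and fix $\psi_0\in\cSS^c$. Given $c'$, there is $\theta\in(0,1)$ such that $\theta\psi+(1-\theta)\psi_0\in\cSS^c$ for all $\psi\in\cSS^{c'}$. So $\cSS^{c'}$ is bounded above.

(2) If $\lambda\le0$, then $\cSS^c$ is stable under adding positive constants, and (F$_+$) fails. Now let $0<\lambda_1<\lambda_+$ and $O=\{\lambda>\lambda_1\}$. Choose a smooth $g:M\to[0,1]$ whose critical points all lie in $O$; a Morse function composed with a suitable diffeomorphism will do.

Suppose that $\Phi>0$ is smooth and that $F[k\Phi]\ge\alpha k-C$ for all $k\ge k_0>0$, with $\alpha>0$. For $\psi\in\cSS^c$ and $k=\max(\psi/\Phi)$, the function $k\Phi$ touches $\psi$ from above. So $F[k\Phi]<c$ at the contact point, and
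\begin{equation}\label{slide}
\psi\le\max\{k_0,(c+C)/\alpha\}\,\Phi .
\end{equation}

If $h$ is superlinear, take $\Phi=1+\eps g$. Outside $O$ we have $F[k\Phi]/k\to\infty$ uniformly. On $O$ we have $F[k\Phi]\ge\alpha k+\min h$, where $\alpha=\lambda_1-\eps\|\tr(A_0D^2g)\|$. So \eqref{slide} holds for small $\eps$. Letting $c\to\infty$, then $\eps\to0$, then $\lambda_1\to\lambda_+$ gives the asymptotic bound.

If $A_0=0$ and $h$ is coercive, convexity gives $h\ge\delta|p|-C$ for some $\delta>0$. Then $\Phi=e^{Ng}$ with $N$ large works, with $\alpha=\lambda_1$. \qed

\section{Proof of Theorems \ref{A} and \ref{B}}\label{sec3}

\subsection{Necessity of the conditions}

\begin{lemma}\label{l1}
Let $\chi,\varphi\in C(M)$ and $\delta>0$. Put $s=\|\varphi-\chi\|/\delta$ and $d_t=T_t\chi-T_t(\chi-\delta)$. Then $T_t\varphi-T_t\chi\le s\,d_t$. If $s\le1$, then $|T_t\varphi-T_t\chi|\le s\,d_t$.
\end{lemma}

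\begin{proof}
Use concavity together with $(1+s)\chi\ge\varphi+s(\chi-\delta)$ and $\varphi\ge(1-s)\chi+s(\chi-\delta)$.
\end{proof}

Thus a solution $u$ is Lyapunov stable as soon as some $u-\delta$ has a bounded orbit. It is asymptotically stable as soon as $T_t(u-\delta)\to u$ uniformly. In the latter case,
\begin{equation}\label{above}
\limsup_{t\to\infty}\ \max_M(T_t\varphi-u)\le0\qquad\text{for every }\varphi\in C(M).
\end{equation}

\begin{lemma}\label{l2}
For every solution $u$, the number $\rho(u)$ is finite, and $\|u-T_\tau(u-\delta)\|\ge\delta e^{-\rho(u)\tau}$ for all $\delta,\tau>0$.
\end{lemma}

\begin{proof}
Let $\psi<u$ be smooth. At a minimum point of $u-\psi$, the supersolution property and (F2) give $F[\psi]\ge c-\Lambda(u-\psi)$. Hence $\rho:=\rho(u)\le\Lambda$.

Suppose that the inequality fails for some $\delta,\tau$. Proposition \ref{p1}(2), with $\varphi=u-\delta$, gives a smooth strict subsolution $W$ such that $w=u-W$ satisfies
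\[
w>0,\qquad w(\cdot,0)>\delta,\qquad w(\cdot,\tau)<\delta e^{-\rho\tau}.
\]
Put $Z=\int_0^\tau e^{\rho t}dt$ and $\psi=Z^{-1}\int_0^\tau e^{\rho t}W\,dt<u$. Jensen's inequality and integration by parts give
\[
F[\psi]<c+\frac1Z\int_0^\tau e^{\rho t}\partial_tw\,dt
=c+\frac{e^{\rho\tau}w(\cdot,\tau)-w(\cdot,0)}Z-\rho(u-\psi)<c-\rho(u-\psi).
\]
This contradicts the definition of $\rho$.
\end{proof}

Now let $u$ be asymptotically stable. Lemma \ref{l2} forces $\rho(u)>0$. So $\cSS^c\ne\emptyset$, that is, $c>c_0$. By \eqref{gain} and \eqref{above}, every $\psi\in\cSS^c$ satisfies $\psi<u$. Proposition \ref{p2}(1) then gives (F$_+$).

Given $\psi\in\cSS^c$ and $\theta\in(0,1)$, we have $(1-\theta)u_k+\theta\psi\in\cSS^c$ for large $k$. Here and below, $u_k$ is the approximation of $u$ from Proposition \ref{p1}(3). Hence $u=\sup\cSS^c$, and the asymptotically stable solution is unique.

\subsection{Existence of the stable solution}

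Assume (F$_+$) and $c>c_0$. Fix $\psi\in\cSS^c$, and let $\eta$ be as in \eqref{gain}.

The orbit of $\psi$ is bounded above. To see this, take $W$ from Proposition \ref{p1}(2) on $[0,t+1]$, with $\varphi=\psi$ and $\eps=1$. Since the orbit is nondecreasing, $W(\cdot,t+1)>W(\cdot,t)-1$. So $\int_t^{t+1}W\,ds$ belongs to $\cSS^{c+1}$, and it exceeds $T_t\psi-1$. By (F$_+$), there is $K>\eta$ with $T_t\psi-\psi\le K$ for all $t$.

Put $q=1-\eta/K$ and $\psi_n=T_n\psi$. We claim that
\[
\psi_n\ge(1-q^n)\psi_m+q^n\psi\qquad\text{for all }m\ge n .
\]
This is trivial for $n=0$. If it holds for $n$, concavity of $T_1$ gives $\psi_{n+1}\ge(1-q^n)\psi_{m+1}+q^n(\psi+\eta)$. Since $\psi+\eta\ge(1-q)\psi_{m+1}+q\psi$, the claim follows for $n+1$.

Therefore $0\le\psi_m-\psi_n\le Kq^n$. So $T_t\psi$ converges uniformly to a fixed point $u\ge\psi+\eta$. As $\psi\le u-\eta\le u$, we get $T_t(u-\eta)\to u$, and $u$ is asymptotically stable. This proves Theorem \ref{A} except for its last assertion. That assertion follows from (B1) below, because a Lyapunov stable solution belongs to $\cU^c$.

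\subsection{The basin}

By \eqref{above}, $\cB^c$ contains every $\varphi$ whose orbit at some time lies above an element of $\cSS^c$. Concavity and \eqref{above} show that $\cB^c$ is convex. It is open because $u^c$ is asymptotically stable and each $T_t$ is continuous. Hence $\cB^c\subset\cU^c$. The rest of (B1) is a consequence of the next lemma.

\begin{lemma}
If $\min_MT_t\varphi$ does not tend to $-\infty$, then $\varphi+\delta\in\cB^c$ for every $\delta>0$.
\end{lemma}

\begin{proof}
Fix $\psi$ and $\eta$ as in \eqref{gain}. There are $K>0$ and times $t_0=0$, $t_{n+1}\ge t_n+1$, such that $\psi-T_{t_n}\varphi\le K$ for all $n$. Put $\theta_0=\min\{1,\delta/K\}$ and $\theta_{n+1}=\min\{1,\theta_n(1+\eta/K)\}$. We show that
\[
T_{t_n}(\varphi+\delta)\ge(1-\theta_n)T_{t_n}\varphi+\theta_n\psi .
\]
This is clear for $n=0$. If it holds for $n$, then
\[
T_{t_{n+1}}(\varphi+\delta)\ge(1-\theta_n)T_{t_{n+1}}\varphi+\theta_n\psi+\theta_n\eta .
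\]
Since $\theta_n\eta\ge(\theta_{n+1}-\theta_n)(\psi-T_{t_{n+1}}\varphi)$, it holds for $n+1$. For large $n$ we have $\theta_n=1$, so $T_{t_n}(\varphi+\delta)\ge\psi$.
\end{proof}

\noindent\textit{Proof of (B2).}
If $\varphi>v^c$, compactness gives finitely many elements of $\cSS^c$ whose minimum is below $\varphi$. Taking regularized minima, we find $\psi\in\cSS^c$ with $\psi<\varphi$. So $\varphi\in\cB^c$.

Conversely, let $\varphi\in\cB^c$ and $\psi\in\cSS^c$. Then $T_\tau\varphi>\psi$ for some $\tau>0$. Take a close approximation of $T_t\varphi$ from Proposition \ref{p1}(2), and let $W$ be its regularized minimum with $\psi$. For small $\eps$, there is $\eta>0$ such that
\[
\partial_tW+F[W]\le c-\eta,\qquad W(\cdot,0)<\varphi,\qquad W(\cdot,0)\le\psi=W(\cdot,\tau).
\]
Set $\psi_k=-k^{-1}\ln\int_0^\tau e^{-kW}dt$ and $m_k=e^{-k(W-\psi_k)}$. For each $x$, the function $m_k(x,\cdot)$ is a probability density on $[0,\tau]$, and
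\[
D\psi_k=\int_0^\tau DW\,m_k\,dt,\qquad
\int_0^\tau\partial_tW\,m_k\,dt=\frac{m_k(\cdot,0)-m_k(\cdot,\tau)}k\ge0 .
\]
Since $W$ is Lipschitz, both $\psi_k$ and $\int_0^\tau Wm_k\,dt$ converge uniformly to $\min_tW$, which is below $\varphi$. Jensen's inequality and (F2) give $F[\psi_k]\le c-\eta+o(1)$. So $\psi_k\in\cSS^c$ and $\psi_k<\varphi$ for large $k$. Hence $v^c<\varphi$. \qed

\section{Proof of Theorem \ref{C}}\label{sec4}

\subsection{The exact rate}

Write $u=u^c$. We have seen that $\rho(u)>0$. For $0<r<\rho(u)$, choose a smooth $\psi<u$ with $F[\psi]\le c-r(u-\psi)$. By convexity, $W_k=(1-e^{-rt})u_k+e^{-rt}\psi$ satisfies
\[
\partial_tW_k+F[W_k]\le c+1/k+r\|u_k-u\| .
\]
Applying \eqref{error} and letting $k\to\infty$, we get $u-T_t\psi\le e^{-rt}(u-\psi)$. So $\|u-T_t(u-\delta)\|=O(e^{-rt})$ for $\delta=\min(u-\psi)$. Every orbit in $\cB^c$ comes within $\delta$ of $u$, and Lemma \ref{l1} then gives $\|T_t\varphi-u\|=O(e^{-rt})$.

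If $\varphi<u$, apply Lemma \ref{l2} with $\delta=\min(u-\varphi)$ to get $\|T_t\varphi-u\|\ge\delta e^{-\rho(u)t}$. The two bounds give $R(c)=\rho(u)$ and prove (C1).

\subsection{The rate as a minimum over measures}

We use the weak topology on measures. If $f$ is continuous on $E$ with at most linear growth, then $L-f$ is lower semicontinuous with compact sublevel sets. Hence the same holds for $\mu\mapsto\int(L-f)\,d\mu$. Since $L$ is superlinear, $\mu\mapsto\int f\,d\mu$ is continuous on the sublevel sets of $\mu\mapsto\int L\,d\mu$.

\begin{lemma}\label{dual}
Let $g$ and $\cD\phi$, for $\phi\in C^\infty(M)$, be continuous functions on $E$ with at most linear growth, where $\cD$ is linear. Suppose that $\max_E(\cD\phi+g-L)\ge\alpha$ for all $\phi$. Then some $\mu\in\mathcal P$ satisfies $\int(g-L)\,d\mu\ge\alpha$ and $\int\cD\phi\,d\mu=0$ for all $\phi$.
\end{lemma}

\begin{proof}
Put $J_\phi(\mu)=\int(\cD\phi+g-L)\,d\mu-\alpha$. The sets $K_\phi=\{\mu\in\mathcal P:J_\phi(\mu)\ge0\}$ are compact. Given $\phi_1,\dots,\phi_N$, let $Y$ be the set of $y\in\R^N$ for which some $\mu\in\mathcal P$ has $y_i\le J_{\phi_i}(\mu)$ for all $i$. This set is convex, and it is closed by compactness.

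If $0\notin Y$, separation gives weights $\theta_i\ge0$ of sum $1$ with $\sup_Y\sum\theta_iy_i<0$. Testing with Dirac masses contradicts the hypothesis for $\phi=\sum\theta_i\phi_i$. So the sets $K_\phi$ have the finite intersection property. Take $\mu$ in all of them, and replace $\phi$ by $s\phi$ with $s\in\R$ to conclude.
\end{proof}

For any solution $u$, formula \eqref{fenchel} gives
\begin{equation}\label{ek}
e_k:=L+c+1/k-\cL u_k\ge0\quad\text{on }E .
\end{equation}
If $F$ is first order, it follows that $\int(L+c-\ell u)\,d\mu\ge0$ for every closed $\mu\in\mathcal P$.

\begin{lemma}\label{hopf}
Let $F$ be first order, $u$ a solution, $r\in\R$ and $\sigma=\pm1$. Suppose that no smooth $\psi$ satisfies both $\sigma(\psi-u)>0$ and $F[\psi]<c+r(\psi-u)$. Then some $\mu\in\mathfrak M_u$ has $\sigma(\bar\ell(\mu)-r)\ge0$.
\end{lemma}

\begin{proof}
Let $\zeta=\sigma/j$ with $j\in\mathbb N$. We claim that $\max_MF(x,u+\zeta,Dw)\ge c+r\zeta$ for every smooth $w$. Otherwise $F(x,u+\zeta,Dw)\le c+r\zeta-\eta$ for some $w$ and $\eta>0$. Put
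\[
\theta_k=\eps\exp\big((w-u_k)/\zeta\big),\qquad\psi_k=u_k+\zeta\theta_k .
\]
We fix $\eps>0$ so small that $\theta_k\le1$ for all $k$. The $\theta_k$ are also bounded away from zero. Differentiation gives
\[
(\psi_k,D\psi_k)=(1-\theta_k)(u_k,Du_k)+\theta_k(u_k+\zeta,Dw).
\]
By (F1) and (F2), $F[\psi_k]\le c+r(\psi_k-u)-\eta\theta_k+o(1)$ as $k\to\infty$. For large $k$ this contradicts the hypothesis, and the claim follows.

Apply Lemma \ref{dual} with $\cD w=Dw\cdot\xi$ and $g=\ell(u+\zeta)$. We obtain a closed $\mu_j$ with
\[
0\le\int(L+c-\ell u)\,d\mu_j\le\frac\sigma j\big(\bar\ell(\mu_j)-r\big).
\]
The right side tends to zero because $|\bar\ell|\le\Lambda$. Any limit point of $(\mu_j)$ is the required measure.
\end{proof}

\noindent\textit{Proof of (C2).}
Write $u=u^c$ and $\rho=\rho(u)$. We first show that each measure in (C2) has $\bar\ell(\mu)\ge\rho$. For $r<\rho$, choose a smooth $\psi<u$ with $F[\psi]<c-r(u-\psi)$. Then
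\begin{equation}\label{test}
\cL\psi\le L+c-r(u-\psi)\quad\text{on }E .
\end{equation}
Integrating against $\mu\in\mathfrak E_u$ gives $r\int(u-\psi)\,d\mu\le\bar\ell(\mu)\int(u-\psi)\,d\mu$. So $\bar\ell(\mu)\ge r$.

Now let $F$ be first order and $\mu\in\mathfrak M_u$. Then $\int e_k\,d\mu\to0$. For large $k$, the functions $w_k=u_k-\psi$ are uniformly positive. By \eqref{ek} and \eqref{test}, $\mu$-almost everywhere,
\[
\ell+D(\ln w_k)\cdot\xi=\frac{\cL w_k}{w_k}\ge\frac{r(u-\psi)-e_k}{w_k}.
\]
Integrating and letting $k\to\infty$ gives $\bar\ell(\mu)\ge r$ again.

It remains to attain the value $\rho$. For Mather measures, apply Lemma \ref{hopf} with $r=\rho$ and $\sigma=-1$.

For eigenmeasures, we claim that $\max_M(F[\phi]+\rho(u-\phi))\ge c$ for every smooth $\phi$. Suppose this fails for some $\phi$. Choose $r<\rho$ with $F[\phi]+r(u-\phi)<c$, and take $\psi<u$ as above. Every function on the segment from $\psi$ to $\phi$ satisfies the same strict inequality. None of them can touch the supersolution $u$ from below, so $\phi<u$. But then $\phi$ contradicts the definition of $\rho$, and the claim holds.

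Lemma \ref{dual}, with $\cD\phi=\cL\phi-\rho\phi$ and $g=\rho u$, now gives $\mu$ such that
\[
\int\cL\phi\,d\mu=\rho\int\phi\,d\mu\quad\forall\phi,\qquad\int(L+c)\,d\mu\le\rho\int u\,d\mu .
\]
Taking $\phi=1$ shows that $\bar\ell(\mu)=\rho$. By \eqref{ek}, the last inequality is an equality. So $\mu\in\mathfrak E_u$. \qed

\subsection{The limit $c\to\infty$}

In the model \eqref{model}, (C2) gives $R(c)\le\lambda_+$. For large $c$ we have $0\in\cSS^c$, hence $0<u^c$. Taking $\psi=0$ in the definition of $\rho$ yields
\[
R(c)\ge\frac{c-\max_Mh(x,0)}{\max_Mu^c}.
\]
By Proposition \ref{p2}(2), the lower limit of the right side is at least $\lambda_+$. This proves (C3). \qed

\section{Proof of Theorems \ref{D} and \ref{Ethm}}\label{sec5}

\subsection{Proof of Theorem \ref{D}}

We know that $c\ge c_0$. If $\mu\in\mathfrak E_u$ has $\bar\ell(\mu)=0$, then $\max_MF[\phi]\ge\int(\cL\phi-L)\,d\mu=c$ for all $\phi$. So $c=c_0$. Conversely, let $c=c_0$. Lemma \ref{dual}, with $\cD=\cL$ and $g=0$, gives $\mu$ with $\int\cL\phi\,d\mu=0$ for all $\phi$ and $\int(L+c)\,d\mu\le0$. Then $\bar\ell(\mu)=0$, and \eqref{ek} shows that $\mu\in\mathfrak E_u$. This proves (D1).

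For (D2), if $c>c_0$, then every Mather measure of $u^c$ has positive average discount, by Theorem \ref{C}. If $c=c_0$, then $\cSS^c=\emptyset$. So Lemma \ref{hopf} applies to any solution $u$, with $r=0$ and both signs $\sigma$. It gives $\mu_\pm\in\mathfrak M_u$ with $\bar\ell(\mu_-)\le0\le\bar\ell(\mu_+)$. A convex combination of the two has zero average discount. \qed

\subsection{Proof of (E1)}\label{sec:conv}

Write $c=c_0$, and let $u_*$ be a Lyapunov stable solution. We use facts (i)--(iii) of Appendix \ref{app}.

\medskip\noindent\textit{Step 1: regularity.}
Let $\varphi\in\cU^c$. By Lemma \ref{l1}, $\|T_t\varphi'-T_t\varphi\|\le C\|\varphi'-\varphi\|$ for all $t$ and all $\varphi'$ near $\varphi$. So it suffices to prove convergence for smooth $\varphi\in\cU^c$. For such $\varphi$, the barriers of Section \ref{sec2} give $\|T_s\varphi-\varphi\|=O(s)$. Taking $\varphi'=T_s\varphi$ shows that $U(\cdot,t)=T_t\varphi$ is uniformly Lipschitz in $t$. By coercivity, $U$ is Lipschitz on $M\times[0,\infty)$.

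\medskip\noindent\textit{Step 2: two separated subsolutions.}
Choose smooth $\varphi_1,\varphi_2\in\cU^c$ with $\varphi_1<\varphi$ and $\varphi_2<u_*$. The function $\inf_{s\ge t}\min_iT_s\varphi_i$ is a Lipschitz subsolution of the evolution equation, and it is nondecreasing in $t$. Its value $v$ at $t=0$ is therefore a Lipschitz subsolution of \eqref{S}, with $v<\varphi$ and $v<u_*$.

For small $\eps>0$, the subsolution $(1-\eps)v+\eps u_*$ lies below $\varphi$. Hence $U\ge v+\delta$ for some $\delta>0$. The function $\bar u=\limsup_{t\to\infty}U(\cdot,t)$ is also a Lipschitz subsolution of \eqref{S}.

Along some $t_n\to\infty$, the translates $U(\cdot,\cdot+t_n)$ converge locally uniformly to a Lipschitz solution $V$ on $M\times\R$, and $v+\delta\le V\le\bar u$. Suppose we know that $V$ is independent of $t$. Then $V$ solves \eqref{S}, and the orbit of $V-\delta$ stays between $v$ and $V$. So $V$ is Lyapunov stable, and $U(\cdot,t_n)\to V$ implies $U(\cdot,t)\to V$.

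\medskip\noindent\textit{Step 3: $V$ is independent of $t$.}
The functions $z=\ln(V-v)$ and $\bar z=\ln(\bar u-v)$ are bounded and Lipschitz, and $\bar z-K\le z\le\bar z$ for some $K$. For almost every $x$, define
\[
G(x,y,q)=e^{-y}\big(F(x,v+e^y,Dv+e^yq)-c\big).
\]
For Lipschitz $Z$, the function $v+e^Z$ is a subsolution if and only if $\partial_tZ+G(x,Z,DZ)\le0$ almost everywhere. The function $G$ is convex in $q$. It is also \emph{nondecreasing in $y$}. Indeed, $f(s)=F(x,v+s,Dv+sq)-c$ is convex with $f(0)\le0$, so $f(s)/s$ is nondecreasing for $s>0$.

Almost everywhere, put
\begin{gather*}
G_1=G(x,z,Dz)=-\partial_tz,\qquad G_2=G(x,z,D\bar z)\le G(x,\bar z,D\bar z)\le0,\\
\Gamma=G_1+G_2-2G\big(x,z,\tfrac12(Dz+D\bar z)\big)\ge0 .
\end{gather*}
For $0\le\beta\le\frac12$, convexity gives
\begin{equation}\label{gap}
G\big(x,z,(1-\beta)Dz+\beta D\bar z\big)\le(1-\beta)G_1+\beta(G_2-\Gamma).
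\end{equation}
Fix $\eta>0$. All arguments of $F$ that occur here stay in a compact set. So strict convexity gives $N\ge1$ with $|G_1-G_2|\le\eta+N\Gamma$. Since $G_2\le0$, it follows that
\begin{equation}\label{G1}
|G_1|\le\eta+N(\Gamma-G_2).
\end{equation}

Fix $t_*,s\in\R$. Take $\tau$ so large that $\beta:=N|s|/\tau\le\frac12$, and put $\kappa=1+s/\tau$. For $t\ge0$ define
\[
Z(x,t)=(1-\beta)\,z(x,t_*-\tau+\kappa t)+\beta(\bar z(x)-K)-|\kappa-1|\,\eta t .
\]
Then $Z(x,t)\le z(x,t_*-\tau+\kappa t)$. Evaluate $G_1,G_2,\Gamma$ at $(x,t_*-\tau+\kappa t)$. The monotonicity of $G$, together with \eqref{gap} and \eqref{G1}, gives
\[
\partial_tZ+G(x,Z,DZ)\le|\kappa-1|\,(|G_1|-\eta)-\beta(\Gamma-G_2)\le0
\]
almost everywhere. By comparison, $Z(\cdot,\tau)\le z(\cdot,t_*)$, that is,
\[
(1-\beta)z(\cdot,t_*+s)+\beta(\bar z-K)-|s|\eta\le z(\cdot,t_*).
\]
Let $\tau\to\infty$ and then $\eta\to0$. We obtain $z(\cdot,t_*+s)\le z(\cdot,t_*)$ for all real $t_*$ and $s$. So $V$ is independent of $t$. \qed

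\subsection{Proof of (E2)}

On $\T^3=(\R/2\pi\mathbb Z)^3$ let
\[
b=(\sin x_1,\,-\cos x_1\sin x_2,\,1),\qquad a=1-\cos x_2,\qquad\lambda=2\cos x_1\,(1+\cos x_2)-a .
\]
Take $F=\lambda u+\frac12|p|^2+b\cdot p$ and $c=0$. Then $\lambda_+=4$, and direct computation gives
\begin{equation}\label{ident}
b\cdot D(a^2)+\lambda a^2=-a^3 .
\end{equation}
The zero function solves (S$_0$), so $c_0\le0$. For $\varphi\ge0$ we have $0\le T^0_t\varphi\le T^1_t\varphi$, and the right side is bounded above by Theorem \ref{A} and \eqref{above}. Hence every $\varphi>0$ belongs to $\cU^0$.

\medskip\noindent\textit{A lower bound.}
Let $g(s)=e^{2+2\cos s}$ and $W(x,t)=\eps a^2g(x_3-t)$. Since $\sin^2x_2\le2a$ and $a\le2$, identity \eqref{ident} gives
\[
\partial_tW+F[W]=-\eps a^3g+\tfrac12|DW|^2\le\eps a^3\big(-g+\eps(4g^2+g'^2)\big).
\]
Fix $\eps>0$ so small that the right side is nonpositive. Let $\varphi$ belong to the nonempty open set
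\[
\{\varphi\in C(\T^3):W(\cdot,0)<\varphi<W(\cdot,0)+\eps\}\subset\cU^0 .
\]
By comparison, $T_t\varphi\ge W(\cdot,t)$.

\medskip\noindent\textit{An upper bound.}
Given $t=2\tau>0$, consider the integral curve of $b$
\[
\gamma(s)=\Big(2\arctan e^s,\ 2\arctan\frac{\cosh s}{\cosh\tau},\ s-\tau\Big),\qquad|s|\le\tau .
\]
We have $a=1$ at both endpoints, and $0<a(\gamma(s))\le2\cosh^2s/\cosh^2\tau$. By \eqref{ident}, $\frac d{ds}\ln a^2+\lambda=-a$ along $\gamma$. Therefore
\[
-\int_{-\tau}^\tau\lambda(\gamma)\,ds=\int_{-\tau}^\tau a(\gamma)\,ds\le\frac{2(\tau+\sinh\tau\cosh\tau)}{\cosh^2\tau}\le3 .
\]
The solution of $\partial_tV+b\cdot DV+\lambda V=0$ with datum $\varphi$ is a supersolution of (E$_0$). So at the point $y_t=\gamma(\tau)$ we have $T_t\varphi(y_t)\le e^3\varphi(\gamma(-\tau))$. Since $g\ge1$, we also have $\varphi(\gamma(-\tau))\le2\eps g(-t)$. Together with the lower bound, this gives
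\[
\eps g(-t)\le T_t\varphi(y_t)\le2e^3\eps g(-t),\qquad y_t\to(\pi,\tfrac\pi2,0)\quad\text{as }t\to\infty .
\]
Thus $T_t\varphi(y_t)\ge e^4\eps$ when $t\in2\pi\mathbb N$, whereas $T_t\varphi(y_t)\le2e^3\eps<e^4\eps$ when $t\in\pi+2\pi\mathbb N$. So $T_t\varphi$ does not converge in $C(\T^3)$.

Finally, if $c_0<0$, then (B1) would force every orbit in $\cU^0$ to converge. Hence $c_0=0$. \qed

\appendix
\section{Standard facts on viscosity solutions}\label{app}

Given (F2), assumption (F3) holds in each of the following cases.
\begin{enumerate}[(a)]
\item $F$ is first order and $F(x,0,p)\to\infty$ as $|p|\to\infty$, uniformly in $x$. Smooth data then have locally Lipschitz solutions, and comparison with a Lipschitz function needs only the continuity of $F$. See \cite{Ba,IWWY}.
\item $M=\T^n$ and
\[
F=h_0(p)+\sup_\alpha\{-\tr(\sigma_\alpha\sigma_\alpha^{\mathsf T}X)+b_\alpha\cdot p+\lambda_\alpha u-f_\alpha\}.
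\]
Here $h_0$ is convex, the $\sigma_\alpha,b_\alpha$ are uniformly bounded and equi-Lipschitz, and the $\lambda_\alpha,f_\alpha$ are uniformly bounded and equicontinuous. After the substitution $U\mapsto e^{-\Lambda t}U$, this is the periodic form of \cite[Theorem 8.2]{CIL}. It includes the periodic version of the equation in \cite{BLL}.
\end{enumerate}

For coercive first order $F$ that is convex in $p$, Section \ref{sec:conv} uses the following facts about the stationary and evolution equations; see \cite{Ba}.
\begin{enumerate}[(i)]
\item A locally Lipschitz function is a viscosity subsolution if and only if it is a subsolution almost everywhere. A locally Lipschitz solution satisfies the equation almost everywhere.
\item The infimum and the supremum of a bounded equi-Lipschitz family of subsolutions are subsolutions. So are locally uniform limits of subsolutions.
\item Bounded stationary subsolutions are Lipschitz. Bounded subsolutions of the evolution equation that are uniformly Lipschitz in $t$ are uniformly Lipschitz in $x$.
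\end{enumerate}

\end{document}
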